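\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ci}{C^{\infty}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\begin{document}
\title{Recovering a Lie algebroid from\\ the Lie algebra of its sections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how much of a Lie algebroid is encoded in the abstract Lie algebra of its smooth sections. If the anchor vanishes at no point, the whole algebroid is: every isomorphism of Lie algebras of sections is, in a unique way, a Lie algebroid isomorphism composed with a map $a\mapsto a+\dv(\hat a)\,r$, where $r$ is central. Grabowski, Kotov and Poncin proved this for Atiyah algebroids with connected reductive structure groups. Here the isotropy algebras are arbitrary, and the algebroid need not be transitive, regular or integrable. For arbitrary Lie algebroids we give the form of every isomorphism over the set where the anchor is nonzero, and we show that the algebroids are still isomorphic if their anchors vanish only in codimension at least two. Finally, we show that a single zero of codimension one can destroy this property.
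\end{abstract}

\vspace{2mm}\noindent{\bf MSC 2020}: 17B40, 17B66, 58H05 (primary), 53D17, 55R10 (secondary)

\section{Introduction}

Lie algebroids are the infinitesimal counterparts of Lie groupoids \cite{Mac}. They arise from principal bundles, from foliations, from Lie algebra actions and from Poisson structures. The Atiyah algebroid $TP/G$ of a principal $G$-bundle $P$ is transitive, i.e.\ its anchor is onto. In the other examples the anchor is rarely onto, and its rank often varies from point to point.

The space $\cA$ of sections of a Lie algebroid $A$ over $M$ is both a Lie algebra and a $\Ci(M)$-module. These two structures together determine the anchor $a\mapsto\hat a$, through the Leibniz rule. It is much less clear whether the bracket alone determines the module structure. Grabowski, Kotov and Poncin \cite[Theorem 1]{GKP} settled this question for Atiyah algebroids with connected reductive structure groups over connected manifolds. They showed that an isomorphism of the Lie algebras of sections is a Lie algebroid isomorphism, up to a divergence term with values in the center of the structure algebra. Their proof finds the fibers of $A$ from the maximal ideals of the semisimple part of the isotropy, and it treats the center separately.\medskip

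In this paper {\it we treat the same question for all Lie algebroids}. Let $\Phi:\cA_1\to\cA_2$ be an isomorphism of the Lie algebras of sections of $A_1$ and $A_2$, and let $U_i$ be the open set where the anchor of $A_i$ is nonzero. We first match $U_1$ with $U_2$ (Section 3, Theorem \ref{Base}). We then compare the two module structures directly, by an algebraic computation that uses no structure theory (Section 4, Proposition \ref{TwoModules}). It follows, with no hypothesis on the algebroids, that over $U_2$
\[
\Phi(a)=\Phi_0\bigl(a+\dv(\hat a)\,r+\lambda(a)\bigr).
\]
Here $\Phi_0$ comes from a Lie algebroid isomorphism $A_1|_{U_1}\to A_2|_{U_2}$, the sections $r$ and $\lambda(a)$ are central over $U_1$, and $\lambda$ vanishes on brackets (Section 4, Theorem \ref{Normal}). The isomorphism $\Phi_0$ extends across the zeros of the anchors if these have codimension at least two, in the sense of Section 5. It also extends if $U_1$ is dense and either $\cA_1$ is perfect or there is no nonzero central section over $U_1$ (Section 5, Theorem \ref{Extension}). Some such condition is needed: {\it there are nonisomorphic Lie algebroids over $\R$, whose anchors have a single simple zero, with isomorphic Lie algebras of sections} (Section 5, Theorem \ref{Counter}). For anchors without zeros we obtain our main result.

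\begin{theo}\label{Main}
Let $A_1$ be a Lie algebroid over $M_1$ whose anchor is nonzero at every point, let $A_2$ be any Lie algebroid, and fix a divergence $\dv$ on $M_1$. The Lie algebra isomorphisms $\Phi:\cA_1\to\cA_2$ are exactly the maps $\Phi=\Phi_0\circ\Phi_1$, where $\Phi_0$ is induced by a Lie algebroid isomorphism $A_1\to A_2$ and
\begin{equation}\label{MainEq}
\Phi_1(a)=a+\dv(\hat a)\,r
\end{equation}
for an element $r$ of the center of $\cA_1$. The pair $(\Phi_0,r)$ is unique. In particular, $\cA_1$ and $\cA_2$ are isomorphic Lie algebras if and only if $A_1$ and $A_2$ are isomorphic Lie algebroids.
\end{theo}

As a special case, the theorem of \cite{GKP} holds for every structure group (Corollary \ref{Atiyah}).

Results of this kind go back to Pursell and Shanks \cite{PS}, who recovered a manifold from its compactly supported vector fields. Amemiya \cite{Am} and Grabowski \cite{Gr78} described points by subalgebras of finite codimension. Skryabin \cite{Sk} treated Lie algebras of derivations that are modules over the underlying ring; see also \cite{Gr93}. Building on this work, Grabowska and Grabowski \cite[Theorem 8]{GG} proved that, for anchors without zeros, an isomorphism $\cA_1\to\cA_2$ induces a diffeomorphism of the bases that relates the anchors. Their theorem thus describes the induced map modulo the kernels of the anchors, and Section 3 adapts their methods. Lecomte \cite{Le} studied the infinitesimal automorphisms of a vector bundle; see also \cite{LZ}. The automorphisms \eqref{MainEq} appear in the work of Grabowski and Poncin \cite{GP} on first-order differential operators. To our knowledge, \cite{GKP} is the most general earlier description of the isomorphisms themselves.

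\section{Lie algebroids, central sections, and Lie--Rinehart algebras}

We collect the notation and the elementary facts that are used below.

\begin{rem}
Manifolds are smooth, Hausdorff, second countable and of constant positive dimension. They need not be compact or connected. Vector bundles are real and of constant positive rank. Lie algebra isomorphisms are $\R$-linear, and no continuity is assumed.
\end{rem}

\subsection{Lie algebroids}

A {\it Lie algebroid} is a vector bundle $A\to M$ with a Lie bracket on $\cA=\Gamma(A)$ and a bundle map $\rho:A\to TM$, the {\it anchor}, such that
\[
[a,fb]=f[a,b]+\hat a(f)\,b,\qquad a,b\in\cA,\quad f\in\cN:=\Ci(M),
\]
where $\hat a=\rho\circ a$. The bracket is local, and $a\mapsto\hat a$ is a Lie algebra homomorphism. We set
\[
U=\{m\in M:\rho_m\neq0\},\qquad \cK=\{a\in\cA:\hat a=0\},\qquad \cA_m=\{a\in\cA:\hat a_m=0\}.
\]
For an open set $W\subset M$, the sections with compact support in $W$ form a Lie ideal $\cA_c(W)$. For a subset $H\subset\cA$, we denote by $V(H)$ the open subset of $U$ where some element of $H$ has nonzero anchor. When two algebroids are involved, these objects carry an index $i\in\{1,2\}$.

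The space $\ker\rho_m$ is a finite-dimensional Lie algebra, the {\it isotropy algebra} at $m$, and evaluation at $m$ is a homomorphism $\cA_m\to\ker\rho_m$. Hence
\begin{equation}\label{Residual}
\text{a nonzero subalgebra of $\cK$ has a proper ideal of finite codimension.}
\end{equation}

An {\it isomorphism of Lie algebroids} is a vector bundle isomorphism $\phi$, over a diffeomorphism $\varphi$, whose action on sections preserves brackets and relates the anchors by $\varphi_*$. We use two standard facts. First, every unital algebra homomorphism $\Ci(M_2)\to\Ci(M_1)$ is the pullback by a unique smooth map $M_1\to M_2$. Second, a linear bijection of sections that takes $fa$ to $f\circ\varphi^{-1}$ times the image of $a$, for all $f$ and $a$, is induced by a vector bundle isomorphism over $\varphi$.

\subsection{Central sections and divergences}

We write $Z(\cA)$ for the center of $\cA$ and $\cZ$ for the center of $\Gamma(A|_U)$. A section over $U$ that commutes with $\cA_c(U)$ belongs to $\cZ$, by locality. A central section $z$ has zero anchor, because $[z,fa]=\hat z(f)a$.

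A {\it divergence} on $M$ is a linear map $\dv:\fX(M)\to\cN$ such that
\[
\dv(fX)=f\dv X+X(f),\qquad \dv[X,Y]=X(\dv Y)-Y(\dv X).
\]
Every positive density defines one. The first identity shows that a divergence is local. For $r\in\cZ$ and a section $a$ over an open subset of $U$, we set
\[
D_r(a)=a+\dv(\hat a)\,r .
\]
By the second identity, $D_r$ preserves brackets. It also preserves anchors and fixes the sections with zero anchor. Moreover,
\begin{equation}\label{Dr}
D_rD_{r'}=D_{r+r'},\qquad D_r(fa)=fD_r(a)+\hat a(f)\,r .
\end{equation}
In particular, $D_r$ is an automorphism of $\Gamma(A|_U)$.

\subsection{Lie--Rinehart algebras}

Let $R$ be a commutative unital $\R$-algebra, and let $L$ be a real Lie algebra with a homomorphism $a\mapsto\hat a$ into the derivations of $R$. We call a unital $\R$-bilinear $R$-module structure on $L$ {\it compatible} if
\[
\wh{fa}=f\hat a,\qquad [a,fb]=f[a,b]+\hat a(f)\,b .
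\]
These data form a {\it Lie--Rinehart algebra} \cite{Ri}. The sections of a Lie algebroid over any open set are an example.

\section{Lie algebras of Lie algebroids}

In this section we recover the open set $U$, and the supports of sections in it, from the Lie algebra $\cA$. For $U=M$, the corresponding results on ideals, subalgebras and base manifolds are in \cite{GG}. We need them for arbitrary anchors, so we give proofs. The first two lemmas are variants of arguments from \cite{Am,Gr78,Sk}. In them, $\cL$ denotes either $\cA$ or $\cA_c(M)$.

\begin{lem}\label{Identity}
Let $H\subset\cL$ be a subspace. If $a\in\cL$ and $f\in\cN$ satisfy $[a,\cL]+[fa,\cL]\subset H$, then $\hat a(f)^2\cL\subset H$.
\end{lem}

\begin{proof}
For every $c\in\cL$ we have
\[
\hat a(f)c+\hat c(f)a=[a,fc]-[fa,c]\in H .
\]
Taking $c=ga$ shows that $g\,\hat a(f)a\in H$ for all $g\in\cN$. Replacing $c$ by $\hat a(f)c$ now gives $\hat a(f)^2c\in H$.
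\end{proof}

\begin{lem}\label{Contains}
If $H$ is an ideal of $\cL$, or a subalgebra of finite codimension, then $\cA_c(V(H))\subset H$.
\end{lem}

\begin{proof}
The set $Q=\{g\in\cN:g\cL\subset H\}$ is an ideal of $\cN$. It suffices to find, for each $m\in V(H)$, an element of $Q$ that is nonzero at $m$. Indeed, for $c\in\cA_c(V(H))$, a finite sum $g$ of squares of such elements is then positive on $\supp c$, and $c=g\cdot(c/g)\in H$. Choose $a\in H$ and $t\in\cN$ with $t(m)=0$ and $\hat a(t)(m)\neq0$.

Let $H$ be an ideal, and put $f=\hat a(t^2)$. Then $fa=[a,t^2a]\in H$, so $\hat a(f)^2\in Q$ by Lemma \ref{Identity}. Moreover, $\hat a(f)(m)=2\hat a(t)(m)^2\neq0$.

Let $H$ be a subalgebra of finite codimension. The space $H'=\{c\in H:[c,\cL]\subset H\}$ is the kernel of the action of $H$ on $\cL/H$, so it has finite codimension. Hence there is a nonzero polynomial $P$ such that $P(t)a$ and $tP(t)a$ lie in $H'$. Lemma \ref{Identity} gives $g:=P(t)^2\hat a(t)^2\in Q$. The ideal $Q$ is stable under $\hat a$, because $\hat a(h)c=[a,hc]-h[a,c]$. On the integral curve of $\hat a$ through $m$, the function $t$ is a local coordinate, so $g$ vanishes there to finite order at $m$. Thus one of the functions $\hat a^k(g)\in Q$, $k\ge0$, is nonzero at $m$.
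\end{proof}

\begin{lem}\label{Points}
{\rm(i)} For an open set $W\subset U$, the Lie algebra $\cA_c(W)$ has no proper ideal of finite codimension. In particular, it is perfect.

{\rm(ii)} The map $m\mapsto\cA_m$ is a bijection from $U$ onto the set of those maximal proper subalgebras of $\cA$ that have finite codimension and do not contain $\cA_c(U)$.
\end{lem}

\begin{proof}
(i) Let $H$ be an ideal of finite codimension in $\cA_c(W)$, and let $m\in W$. Choose $a\in\cA_c(W)$ and $t\in\cN$ with $\hat a(t)(m)\ne0$. Then $P(t)a\in H$ for some nonzero polynomial $P$. As above, one of the elements
\[
(\ad a)^k(P(t)a)=\hat a^k(P(t))\,a\in H
\]
has nonzero anchor at $m$. So $V(H)=W$, and Lemma \ref{Contains}, applied to $A|_W$, gives $H=\cA_c(W)$. Perfectness follows, since a hyperplane containing the derived algebra would be an ideal.

(ii) For $m\in U$ we have $V(\cA_m)=U\setminus\{m\}$. Hence these subalgebras are distinct and do not contain $\cA_c(U)$. A strictly larger subalgebra $H$ has $V(H)=U$, so it contains $\cA_m+\cA_c(U)=\cA$. Conversely, let $H$ be a subalgebra of finite codimension that does not contain $\cA_c(U)$. Then $V(H)\neq U$ by Lemma \ref{Contains}, so $H\subset\cA_m$ for some $m\in U$.
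\end{proof}

\begin{theo}\label{Base}
Let $A_1,A_2$ be arbitrary Lie algebroids and $\Phi:\cA_1\to\cA_2$ a Lie algebra isomorphism. There is a diffeomorphism $\varphi:U_1\to U_2$ such that $\wh{\Phi a}=\varphi_*\hat a$ on $U_2$ for all $a\in\cA_1$. Furthermore,
\begin{equation}\label{Supports}
\Phi(\cA_{1c}(W))=\cA_{2c}(\varphi(W))\quad\text{for every open set } W\subset U_1 .
\end{equation}
\end{theo}

\begin{proof}
Consider the open sets
\[
U_1'=V\bigl(\Phi^{-1}\cA_{2c}(U_2)\bigr),\qquad U_2'=V\bigl(\Phi\cA_{1c}(U_1)\bigr).
\]
A point $m\in U_1$ lies in $U_1'$ if and only if $\Phi(\cA_{1m})$ does not contain $\cA_{2c}(U_2)$, and similarly for $U_2'$. By Lemma \ref{Points}(ii), the equation $\Phi(\cA_{1m})=\cA_{2\varphi(m)}$ therefore defines a bijection $\varphi:U_1'\to U_2'$.\medskip

{\it The set $U_i'$ is dense in $U_i$.} Let $W\subset U_1$ be open and nonempty. By \eqref{Residual} and Lemma \ref{Points}(i), the ideal $\Phi\cA_{1c}(W)$ is not contained in $\cK_2$. So $W'=V(\Phi\cA_{1c}(W))$ is nonempty, and $\cA_{2c}(W')\subset\Phi\cA_{1c}(W)$ by Lemma \ref{Contains}. For the same reason, $V(\Phi^{-1}\cA_{2c}(W'))$ is nonempty. This set lies in $W\cap U_1'$. The case $i=2$ is symmetric.\medskip

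{\it The map $\varphi$ is smooth and relates the anchors.} For $g\in\cN_2$ and $a\in\cA_1$, put
\[
S_ga=\Phi^{-1}(g\,\Phi a).
\]
If $m\in U_1'$, then $(g-g(\varphi(m)))\Phi a\in\cA_{2\varphi(m)}$. Applying $\Phi^{-1}$, we get
\begin{equation}\label{Sg}
\wh{S_ga}=(g\circ\varphi)\,\hat a\quad\text{on } U_1'.
\end{equation}
Near any point of $U_1$ we can choose $a$ and $t$ with $\hat a(t)\ne0$, and there $g\circ\varphi=\wh{S_ga}(t)/\hat a(t)$ on $U_1'$. Thus $g\circ\varphi$ has a unique smooth extension to $U_1$. This defines a unital algebra homomorphism $\cN_2\to\Ci(U_1)$, so $\varphi$ extends to a smooth map $\varphi:U_1\to M_2$. Likewise, $\varphi^{-1}$ extends to a smooth map $U_2\to M_1$. In particular, $\varphi:U_1'\to U_2'$ is a diffeomorphism.

Let $Y=\wh{\Phi a}$. The identity $[\Phi a,g\Phi a]=Y(g)\Phi a$ reads $[a,S_ga]=S_{Y(g)}a$. By \eqref{Sg},
\[
\hat a(g\circ\varphi)\,\hat a=(Y(g)\circ\varphi)\,\hat a\quad\text{on } U_1'.
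\]
So $Y_{\varphi(m)}=T_m\varphi(\hat a_m)$ whenever $m\in U_1'$ and $\hat a_m\neq0$. If $\hat a_m=0$, both sides vanish by the definition of $\varphi$. Hence $\wh{\Phi a}=\varphi_*\hat a$ on $U_2'$.\medskip

{\it The extension maps $U_1$ into $U_2$.} Let $\dv_2$ be a divergence on $M_2$. For $h\in\cN_1$ we have $\wh{\Phi(ha)}=(h\circ\varphi^{-1})\wh{\Phi a}$ on $U_2'$. Therefore
\begin{equation}\label{DivTrick}
\bigl(\dv_2\wh{\Phi(ha)}\bigr)\circ\varphi-h\cdot\bigl(\dv_2\wh{\Phi a}\bigr)\circ\varphi=\hat a(h)
\end{equation}
on $U_1'$, and by continuity on $U_1$. Suppose that $m\in U_1$ and $p=\varphi(m)\notin U_2$. All anchors of sections of $A_2$ vanish at $p$, so the linear form $c\mapsto(\dv_2\hat c)(p)$ vanishes on $[\cA_2,\cA_2]$. It thus vanishes on $\Phi\cA_{1c}(U_1)$, which is perfect. Now \eqref{DivTrick} gives $\hat a(h)(m)=0$ for all $a\in\cA_{1c}(U_1)$ and all $h$. This contradicts $m\in U_1$.

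By symmetry, the extension of $\varphi^{-1}$ maps $U_2$ into $U_1$. By density, the two extensions are inverse diffeomorphisms, and $\wh{\Phi a}=\varphi_*\hat a$ on $U_2$. Finally, the ideal $H=\Phi\cA_{1c}(W)$ has $V(H)=\varphi(W)$, so it contains $\cA_{2c}(\varphi(W))$. The same argument for $\Phi^{-1}$ gives \eqref{Supports}.
\end{proof}

\section{Isomorphisms of Lie algebras of Lie algebroids -- away from the zeros of the anchor}

The following theorem has no hypothesis on the algebroids.

\begin{theo}\label{Normal}
Let $A_1,A_2$ be Lie algebroids, let $\dv$ be a divergence on $M_1$, and let $\Phi:\cA_1\to\cA_2$ be a Lie algebra isomorphism. There are
\begin{itemize}
\item a Lie algebroid isomorphism $\phi:A_1|_{U_1}\to A_2|_{U_2}$, inducing a map $\Phi_0$ on sections,
\item a section $r\in\cZ_1$,
\item a linear map $\lambda:\cA_1\to\cZ_1$ that vanishes on $[\cA_1,\cA_1]$,
\end{itemize}
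such that, for all $a\in\cA_1$,
\begin{equation}\label{NormalEq}
\Phi(a)|_{U_2}=\Phi_0\bigl(a|_{U_1}+\dv(\hat a)\,r+\lambda(a)\bigr).
\end{equation}
The triple $(\phi,r,\lambda)$ is unique.
\end{theo}

By Theorem \ref{Base}, we can transport the module structure of $A_2$ to the sections of $A_1$ over $U_1$. We then have one Lie algebra, one anchor, and two compatible module structures. The next proposition compares them.

\begin{prop}\label{TwoModules}
Let $(f,a)\mapsto fa$ and $(f,a)\mapsto f*a$ be two compatible $R$-module structures on $L$, for the same map $a\mapsto\hat a$. Assume that $\hat b(t)=1$ for some $b\in L$ and $t\in R$. Then $z=t*b-tb$ is central in $L$, and
\[
f*a=fa+\hat a(f)\,z\qquad\text{for all } f\in R,\ a\in L .
\]
\end{prop}

\begin{proof}
Write $f'=\hat b(f)$. The space $K=\{a\in L:\hat a=0\}$ is a Lie ideal and a submodule for both structures. It contains all differences
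\[
\delta(f,a)=f*a-fa .
\]

{\it The two structures agree on $K$.} Consider the following operators on $K$:
\[
\mu_f(k)=fk,\qquad \nu_f(k)=f*k,\qquad T_f=\nu_f-\mu_f,\qquad B=\ad b .
\]
The Leibniz rules say that $[\ad c,\mu_f]=\mu_{\hat c(f)}$ and $[\ad c,\nu_f]=\nu_{\hat c(f)}$ for $c\in L$. Since the elements of $K$ have zero anchor, $\ad(gb)=\mu_gB$ and $\ad(f*b)=\nu_fB$ on $K$. Hence
\begin{align*}
\nu_g\nu_{f'}&=[\mu_gB,\nu_f]=\mu_g\nu_{f'}+[\mu_g,\nu_f]B,\\
\mu_f\mu_{g'}&=[\nu_fB,\mu_g]=\nu_f\mu_{g'}-[\mu_g,\nu_f]B,
\end{align*}
that is,
\begin{equation}\label{Operators}
[\mu_g,\nu_f]B=T_g\,\nu_{f'}=T_f\,\mu_{g'} .
\end{equation}
Put $T=T_t$. Taking first $f=t$ and then $g=t$, we find
\begin{equation}\label{Tf}
T_f=T\mu_{f'}=T\nu_{f'}\qquad\text{for all } f\in R .
\end{equation}
For $f=t^2$ this reads $T_{t^2}=2T\mu_t=2T\nu_t$, so $T^2=0$. Consequently,
\[
2T\mu_t=T_{t^2}=(\mu_t+T)^2-\mu_t^2=\mu_tT+T\mu_t .
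\]
Thus $\mu_t$ commutes with $T$, and hence with $\nu_t$. Equation \eqref{Operators} with $f=g=t$ now gives $T=0$, and \eqref{Tf} gives $T_f=0$ for all $f$.\medskip

{\it The formula holds on $Rb$.} We have $(fg)*a=f*(g*a)$, and we now know that $f*\delta(g,a)=f\delta(g,a)$. Hence
\begin{equation}\label{Assoc}
\delta(fg,a)=\delta(f,ga)+f\delta(g,a).
\end{equation}
Put $\tau(a)=\delta(t,a)$, so that $z=\tau(b)$. Subtracting the two Leibniz rules gives
\begin{equation}\label{Equiv}
[c,\tau(a)]=\delta(\hat c(t),a)+\tau([c,a]).
\end{equation}
For $c=b$ this is $[b,\tau(a)]=\tau([b,a])$. For $c=gb$, the left side is $g[b,\tau(a)]$, and $[gb,a]=g[b,a]-\hat a(g)b$. We obtain
\begin{equation}\label{Delta}
\delta(g,a)=\tau(\hat a(g)b)+g\,\tau([b,a])-\tau(g[b,a]).
\end{equation}
The cases $a=b$ and $a=tb$, where $[b,tb]=b$, are
\[
\delta(g,b)=\tau(g'b),\qquad \delta(g,tb)=\tau(tg'b)+gz-\tau(gb).
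\]
On the other hand, \eqref{Assoc} and the first of these equations give
\[
\delta(g,tb)=\delta(gt,b)-gz=\tau(tg'b)+\tau(gb)-gz .
\]
Comparing the two expressions, we get $\tau(gb)=gz$ for all $g$. So $\delta(g,b)=g'z$, and by \eqref{Assoc},
\begin{equation}\label{OnRb}
\delta(f,gb)=(fg)'z-fg'z=gf'z .
\end{equation}

{\it The formula holds on $L$.} Write \eqref{Equiv} for $a=gb$ and arbitrary $c$. By \eqref{OnRb}, it reads
\[
g[c,z]+\hat c(g)z=g\,\hat c(t)'z+\tau(g[c,b])+\hat c(g)z,
\]
that is,
\begin{equation}\label{Last}
\tau(g[c,b])=g\bigl([c,z]-\hat c(t)'z\bigr).
\end{equation}
In particular, $\tau(g[c,b])=g\,\tau([c,b])$. The last two terms of \eqref{Delta} therefore cancel, and $\delta(g,a)=\tau(\hat a(g)b)=\hat a(g)z$. It follows that
\[
\tau([c,b])=[\hat c,\hat b](t)\,z=-\hat c(t)'z .
\]
Equation \eqref{Last} with $g=1$ now gives $[c,z]=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Normal}]
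Let $\varphi$ be given by Theorem \ref{Base}. By \eqref{Supports}, $\supp\Phi c=\varphi(\supp c)$ for $c\in\cA_{1c}(U_1)$. For an open set $W\subset U_1$ we can therefore define
\[
\Psi:\Gamma(A_1|_W)\to\Gamma(A_2|_{\varphi(W)})
\]
as follows: $\Psi s$ coincides with $\Phi c$ near $\varphi(m)$ whenever $c\in\cA_{1c}(U_1)$ coincides with $s$ near $m$. These maps commute with restrictions, preserve brackets, and satisfy $\wh{\Psi s}=\varphi_*\hat s$. They are bijective, since the same construction applies to $\Phi^{-1}$. Thus
\[
f*s=\Psi^{-1}\bigl((f\circ\varphi^{-1})\,\Psi s\bigr)
\]
is a second compatible $\Ci(W)$-module structure on $\Gamma(A_1|_W)$.

Every point of $U_1$ has a neighborhood $W$ with a section $b$ and a function $t$ such that $\hat b(t)=1$. Proposition \ref{TwoModules} yields a central section $z_W$ with $f*s=fs+\hat s(f)z_W$. This equation determines $z_W$ locally, so the sections $-z_W$ glue to a section $r\in\cZ_1$. Over $U_1$ we have $f*s=fs-\hat s(f)r$, and \eqref{Dr} gives
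\[
D_r(f*s)=fD_r(s).
\]
Hence the Lie algebra isomorphism $\Phi_0=\Psi D_{-r}$ satisfies $\Phi_0(fs)=(f\circ\varphi^{-1})\Phi_0(s)$. It also relates the anchors, so it is induced by a Lie algebroid isomorphism $\phi$.

For $a\in\cA_1$, put $\lambda(a)=\Psi^{-1}(\Phi(a)|_{U_2})-a|_{U_1}$. If $c\in\cA_{1c}(U_1)$, then $[a,c]\in\cA_{1c}(U_1)$, and over $U_2$
\[
\Psi[\lambda(a),c]=[\Phi a,\Phi c]-\Psi[a,c]=0 .
\]
So $\lambda(a)\in\cZ_1$. As $a\mapsto a|_{U_1}+\lambda(a)$ is a homomorphism, $\lambda$ vanishes on brackets. Equation \eqref{NormalEq} follows from $\Psi=\Phi_0D_r$.

Let $(\phi',r',\lambda')$ be a second triple. Both $\lambda$ and $\lambda'$ vanish on the perfect algebra $\cA_{1c}(U_1)$, so on this algebra $(\Phi_0')^{-1}\Phi_0=D_{r'-r}$. The left side is induced by a vector bundle automorphism. This automorphism covers the identity, because the right side preserves supports. Thus $D_{r'-r}$ is linear over functions, and $r'=r$ by \eqref{Dr}. Then $\phi'=\phi$ and $\lambda'=\lambda$.
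\end{proof}

\section{Isomorphisms of Lie algebras of Lie algebroids -- across the zeros of the anchor}

We now ask when the isomorphism $\phi$ of Theorem \ref{Normal} extends to the whole base. Let $J\subset\cN$ be the ideal generated by the functions $\hat a(f)$, with $a\in\cA$ and $f\in\cN$. Its zero set is $M\setminus U$. We say that the anchor {\it vanishes in codimension at least two} if, for each $m\in M\setminus U$, there are functions $x,y\in\cN$ with independent differentials at $m$, each of which has a power in $J$. In this case $U$ is dense.

The condition holds if, at every zero of the anchor, the differentials of the functions $\hat a(f)$ span a space of dimension at least two. One example is the cotangent algebroid of a Lie--Poisson space $\fg^*$ with $\dim[\fg,\fg]\ge2$. Another is the action algebroid of a compact connected Lie group acting nontrivially on a connected manifold, since the linearized action at a fixed point is nonzero and skew-symmetric.

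\begin{lem}\label{Division}
Assume that the anchor vanishes in codimension at least two. Let $E$ be a vector bundle over $M$, and let $s\in\Gamma(E|_U)$. If for each $u\in J$ some product $u^ks$ extends smoothly to $M$, then so does $s$.
\end{lem}

\begin{proof}
As $U$ is dense, it suffices to extend $s$ near each $m\notin U$. Complete $x,y$ to coordinates on a box around $m$, and trivialize $E$ there. For large $k$, the sections $x^ks$ and $y^ks$ have smooth extensions $p$ and $q$, and $y^kp=x^kq$. Hence $\partial_x^jp$ vanishes on $\{x=0\}$ for $j<k$, first where $y\neq0$ and then everywhere by continuity. By Taylor's formula, $p=x^k\tilde s$ with $\tilde s$ smooth, and $\tilde s$ extends $s$.
\end{proof}

\begin{theo}\label{Extension}
Let $\Phi:\cA_1\to\cA_2$ and $(\phi,r,\lambda)$ be as in Theorem \ref{Normal}. Assume one of the following conditions:
\begin{itemize}
\item[\rm(a)] $U_1$ is dense in $M_1$ and $\cA_1=[\cA_1,\cA_1]$;
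\item[\rm(b)] $U_1$ is dense in $M_1$ and $\cZ_1=0$;
\item[\rm(c)] the anchors of $A_1$ and $A_2$ vanish in codimension at least two.
\end{itemize}
Then $\phi$ extends to a Lie algebroid isomorphism $A_1\to A_2$. Thus $\Phi=\Phi_0\circ\Phi_1$, where $\Phi_0$ is induced by this extension and $\Phi_1$ is the automorphism of $\cA_1$ given over $U_1$ by
\begin{equation}\label{Phi1}
\Phi_1(a)=a+\dv(\hat a)\,r+\lambda(a).
\end{equation}
In case {\rm(a)}, $\lambda=0$. In case {\rm(b)}, $\Phi_1=\id$. In case {\rm(c)}, $r$ and the values of $\lambda$ extend to elements of $Z(\cA_1)$.

Conversely, let $r\in Z(\cA_1)$, and let $\lambda:\cA_1\to Z(\cA_1)$ be linear and zero on brackets. Then \eqref{Phi1} is an automorphism of $\cA_1$ if and only if $\id+\lambda$ is bijective on $Z(\cA_1)$.
\end{theo}

\begin{proof}
In cases (a) and (b) we have $\lambda=0$. By \eqref{NormalEq}, $\Phi(a)|_{U_2}=0$ then implies $a=0$, so $U_2$ is dense in $M_2$. In case (c), both $U_i$ are dense as well.

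Use $\phi$ to identify $U_1$ with $U_2$, now written $U$, and to identify the two algebroids over $U$. By restriction, $\cN_1$ and $\cN_2$ become subalgebras of $\Ci(U)$, while $\cA_1$ and $\cA_2$ become Lie algebras of sections over $U$. In these terms,
\[
\Phi=D_r+\lambda,\qquad \Phi^{-1}=D_{-r}-\lambda\Phi^{-1}.
\]
It suffices to prove that $\cN_1=\cN_2$ and $\cA_1=\cA_2$. Indeed, the first equality extends $\varphi$ to a diffeomorphism $M_1\to M_2$. The second extends $\phi$ to a vector bundle isomorphism, which respects brackets and anchors by density.\medskip

{\it Cases {\rm(a)} and {\rm(b)}.} For $g\in\cN_2$ and $a\in\cA_1$, Equation \eqref{Dr} gives
\begin{equation}\label{Trace}
\Phi^{-1}(g\,\Phi a)=ga-\hat a(g)\,r .
\end{equation}
The left side lies in $\cA_1$, and the right side is $\cN_1$-linear in $a$. So \eqref{Trace} defines a smooth endomorphism of the bundle $A_1$ over all of $M_1$. Its trace over $U$ is $ng-\hat r(g)=ng$, where $n$ is the rank of $A_1$. Hence $g\in\cN_1$. The same argument for $\Phi^{-1}$ gives $\cN_1=\cN_2$.

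In case (b) we have $r=0$, so $\cA_1=\cA_2$. In case (a), Equation \eqref{Trace} now shows that $\hat a(g)r\in\cA_1$ for all $a\in\cA_1$ and $g\in\cN_1$. Therefore
\[
\dv[\hat b,\hat c]\;r=\hat b(\dv\hat c)\,r-\hat c(\dv\hat b)\,r\in\cA_1,\qquad b,c\in\cA_1 .
\]
Since $\cA_1$ is perfect, $D_r$ and $D_{-r}$ preserve it. Thus $\cA_2=D_r\cA_1=\cA_1$.\medskip

{\it Case {\rm(c)}.} For $g\in\cN_2$ and $a\in\cA_1$, the vector field $g\hat a$ is the anchor of $\Phi^{-1}(g\Phi a)\in\cA_1$. So $gJ_1\subset\cN_1$, and $g\in\cN_1$ by Lemma \ref{Division}. By symmetry, $\cN_1=\cN_2=:\cN$. The two anchors have the same image, so $J_1=J_2=:J$.

By Lemma \ref{Identity}, the ideal
\begin{equation}\label{Q}
Q=\{q\in\cN_1:q\cA_1\subset[\cA_1,\cA_1]\}
\end{equation}
contains all squares $\hat a(f)^2$. Hence every element of $J$ has a power in $Q$. For $q\in Q$ and $a\in\cA_1$ we have $\lambda(qa)=0$, so $D_r(qa)\in\cA_2$. It follows that
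\[
q\,\hat a(f)\,r=D_r(fqa)-fD_r(qa)\in\cA_2,\qquad f\in\cN .
\]
Thus $QJr\subset\cA_2$, and $r\in\cA_2$ by Lemma \ref{Division}. Now $qa=D_r(qa)-\dv(q\hat a)\,r\in\cA_2$ for all $q\in Q$, and the same lemma gives $a\in\cA_2$. So $\cA_1\subset\cA_2$, and equality holds by symmetry. The sections $r$ and $\lambda(a)=\Phi(a)-D_r(a)$ then lie in $\cA_1$, and they are central by density.\medskip

For the converse, note that \eqref{Phi1} is a homomorphism. It induces the identity on $\cA_1/Z(\cA_1)$ and restricts to $\id+\lambda$ on $Z(\cA_1)$.
\end{proof}

\begin{rem}
The value at $m$ of a central section is central in the isotropy algebra at $m$. So condition (b) holds whenever the anchor is nonzero and the isotropy algebra is centerless on a dense set. This includes all Lie algebroids whose anchor is injective on a dense set.
\end{rem}

Without conditions (a)--(c), the Lie algebroid is in general not determined.

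\begin{theo}\label{Counter}
There are two Lie algebroids of rank four over $\R$ with the following properties. The anchors of the sections of each are the multiples of $x\partial_x$. Their Lie algebras of sections are isomorphic. Their isotropy algebras at the origin are not isomorphic, and hence neither are the algebroids.
\end{theo}

\begin{proof}
For $i\in\{1,2\}$ and $u\in\Ci(\R,\R^3)$, put $\nabla_iu=xu'+N_iu$, where
\[
N_1=\begin{pmatrix}0&x&0\\0&1&0\\0&0&1\end{pmatrix},\qquad
N_2=\begin{pmatrix}1&1&0\\0&1&0\\0&0&0\end{pmatrix}.
\]
The operators $h\nabla_i$, $h\in\Ci(\R)$, form a representation of the Lie algebra of vector fields $hx\partial_x$. Let $A_i$ be the semidirect product. Its sections are the pairs $(h,u)$, the anchor of $(h,u)$ is $hx\partial_x$, and
\[
[(h,u),(k,v)]_i=\bigl(x(hk'-kh'),\;h\nabla_iv-k\nabla_iu\bigr).
\]
The linear map
\[
\Theta(u)=\Bigl(\frac{u_1-u_1(0)}{x},\;u_2,\;xu_3+u_1(0)\Bigr)
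\]
is a bijection of $\Ci(\R,\R^3)$, with inverse
\[
v\mapsto\Bigl(xv_1+v_3(0),\;v_2,\;\frac{v_3-v_3(0)}{x}\Bigr).
\]
The first component of $h\nabla_1u$ is $hx(u_1'+u_2)$, which vanishes at the origin. Hence
\[
\Theta(h\nabla_1u)=h\cdot\bigl(u_1'+u_2,\;xu_2'+u_2,\;x(xu_3'+u_3)\bigr)=h\nabla_2\Theta(u).
\]
So $(h,u)\mapsto(h,\Theta u)$ is a Lie algebra isomorphism $\cA_1\to\cA_2$.

The isotropy algebra of $A_i$ at the origin is $\R\ltimes\R^3$, with $\R$ acting by $N_i(0)$. Its derived algebra is the image of $N_i(0)$. For $i=1$, every element acts on the derived algebra by a scalar. For $i=2$, the generator of $\R$ acts on it by a Jordan block of size two. The isotropy algebras are therefore not isomorphic. An isomorphism of the algebroids would fix the only zero of the anchor, so none exists.
\end{proof}

In this example $\phi(h,u)=(h,(u_1/x,u_2,xu_3))$ and $r=0$, while
\[
\lambda(h,u)=u_1(0)\,\bigl(0,(-1,0,1/x)\bigr).
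\]
The term $\lambda$ in Theorem \ref{Normal} is thus really present, and its values may have poles.

\begin{rem}
With two zeros, rank two suffices. For $j\in\{0,1\}$, consider the differential operators $X+g$ on $\R$, where $X$ is a multiple of $x(x-1)^2\partial_x$ and $g(j)=0$. They are the sections of a Lie algebroid with frame $x(x-1)^2\partial_x$, $x-j$. The map $X+g\mapsto X+g-g(1)$ is an isomorphism from the first Lie algebra onto the second. For $j=0$, the isotropy algebra at the origin is nonabelian. For $j=1$, the isotropy algebras at both zeros are abelian. Both Lie algebras of sections are centerless, so one cannot replace $\cZ_1=0$ by $Z(\cA_1)=0$ in condition (b).
\end{rem}

\begin{rem}
When none of the conditions (a)--(c) holds, Theorem \ref{Normal} gives the form of $\Phi$ over $U_2$, but we do not determine which triples $(\phi,r,\lambda)$ occur. Nothing can be said in general about the interior of the zero set. For instance, all Lie algebroids with zero anchor and zero bracket have isomorphic Lie algebras of sections, namely abelian ones of the dimension of the continuum.
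\end{rem}

We can now derive the theorem stated in the introduction.

\begin{proof}[Proof of Theorem \ref{Main}]
Here $U_1=M_1$, so $\cZ_1=Z(\cA_1)$. Take finitely many generators $a_i$ of the module $\cA_1$, and the components $f_j$ of an embedding of $M_1$ into a Euclidean space. The function $\sum_{i,j}\hat a_i(f_j)^2$ is positive. By Lemma \ref{Identity}, it lies in the ideal \eqref{Q}, so $\cA_1$ is perfect; this is also \cite[Corollary 2]{GG}. Theorem \ref{Extension}(a) now gives the factorization, and Theorem \ref{Normal} gives its uniqueness. Conversely, $\Phi_1=D_r$ is an automorphism for every $r\in Z(\cA_1)$.
\end{proof}

\begin{cor}\label{Atiyah}
Let $A_1$ be the Atiyah algebroid of a principal $G$-bundle $P$ with connected total space, where $G$ is any Lie group, with Lie algebra $\fg$. Then Theorem \ref{Main} applies, and $r$ ranges over the fundamental vector fields of the $\mathrm{Ad}(G)$-invariant elements of $\fg$. For connected $G$, these elements form the center of $\fg$.
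\end{cor}

\begin{proof}
The anchor is onto, so it has no zeros. A central section has zero anchor, so it is given by an equivariant function $\gamma:P\to\fg$. Its bracket with an invariant vector field $X$ on $P$ is given by $X(\gamma)$. The invariant vector fields span $TP$. Hence the section is central if and only if $\gamma$ is constant, and a constant function is equivariant if and only if its value is $\mathrm{Ad}(G)$-invariant.
\end{proof}

\end{document}
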